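# A direct proof of Elliott's theorem on integer-valued polynomials and $t$-linked extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of domains $D$ containing all Krull domains, Elliott proved that $\operatorname{Int}(D)$ is locally free, commutes with localization, and generates $\operatorname{Int}(D,A)$ for every $t$-linked extension $A$. He also determined when $\operatorname{Int}(D,A)=\operatorname{Int}(A)$. We derive all four statements from one local formula, proved by two applications of the Vandermonde determinant. No result on integer-valued polynomials is assumed. The argument also removes a hypothesis from Elliott's class of examples and shows that $\operatorname{Int}(D)$ is projective.

## 1. Introduction

### Definitions

Throughout, $D$ is an infinite domain with quotient field $K$. An *extension* is a domain $A\supseteq D$, and $L$ denotes its quotient field. Put
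$$\operatorname{Int}(D,A)=\{f\in L[X]: f(D)\subseteq A\},\qquad \operatorname{Int}(A)=\operatorname{Int}(A,A).$$
The $A$-module generated by $\operatorname{Int}(D)$ is written $A\operatorname{Int}(D)$. For a prime $\mathfrak p$ of $D$, a subscript $\mathfrak p$ means localization at $D\setminus\mathfrak p$.

For a nonzero fractional ideal $I$, put $I^{-1}=(D:_KI)$ and $I_v=(I^{-1})^{-1}$. Let $I_t$ be the union of the $J_v$ over all nonzero finitely generated $J\subseteq I$. One calls $I$ a *$t$-ideal* if $I=I_t$. An ideal is *$t$-maximal* if it is maximal among the $t$-ideals properly contained in $D$; such ideals are prime. An extension $A$ is *$t$-linked* if $I_t=D$ implies $(IA)_t=A$ for every nonzero ideal $I$ of $D$.

The domain $D$ is

- a *PVMD* if $(II^{-1})_t=D$ for all nonzero finitely generated $I$;
- an *H domain* if $(II^{-1})_v=D$ implies $(II^{-1})_t=D$;
- a *TV domain* if $I_t=I_v$ for all nonzero $I$.

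In particular, a TV domain is an H domain.

Let $\mathcal P$ be the set of $t$-maximal ideals of $D$ with finite residue field. Its members are nonzero maximal ideals, since a finite domain is a field. An extension $A$ is *unramified with trivial residue field extensions* at $\mathfrak p\in\mathcal P$ if $\mathfrak pA_Q=QA_Q$ and $A_Q/QA_Q=D/\mathfrak p$ for every prime $Q$ of $A$ over $\mathfrak p$. Equivalently, $A_Q/\mathfrak pA_Q=D/\mathfrak p$ for all such $Q$.

### The theorem

**Theorem** (Elliott [5, Theorem 1.2]). *Assume*

$$\mathfrak pD_{\mathfrak p}\text{ is principal and }\operatorname{Int}(D_{\mathfrak p})=\operatorname{Int}(D)_{\mathfrak p}\text{ for every }\mathfrak p\in\mathcal P.\tag{E}$$

*Then the following hold.*

**(a)** *$\operatorname{Int}(D)$ is locally free as a $D$-module.*

**(b)** *$\operatorname{Int}(S^{-1}D)=S^{-1}\operatorname{Int}(D)$ for every multiplicative subset $S$ of $D$.*

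**(c)** *Every $t$-linked extension $A$ is polynomially regular, that is, $\operatorname{Int}(D,A)=A\operatorname{Int}(D)$.*

**(d)** *A $t$-linked extension $A$ is polynomially complete, that is, $\operatorname{Int}(D,A)=\operatorname{Int}(A)$, if and only if it is unramified with trivial residue field extensions at every $\mathfrak p\in\mathcal P$.*

*Condition* (E) *holds if $D$ is a TV PVMD, or more generally an H PVMD with $\operatorname{Int}(D_{\mathfrak p})=\operatorname{Int}(D)_{\mathfrak p}$ for all $\mathfrak p$.*

### Previous work

The theorem extends results on Dedekind domains [1] and Krull domains [3, 4]. The only proof of the whole statement that I know is that of [5], which runs as follows.

- Parts (a) and (b) rest on a chain of implications between associated, weakly associated and strong Krull primes [5, Lemma 2.2]. This is imported from [4] and builds on [2, 9]. Part (a) also quotes the local case from [1].
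- Part (c) uses the flatness of $\operatorname{Int}(D)$ to identify $A\operatorname{Int}(D)$ with $A\otimes_D\operatorname{Int}(D)$. This ring is shown to be $t$-linked, so that it can be recovered from its localizations at $t$-maximal ideals, where results of [3] apply.
- Part (d) is deduced from [3, Theorem 1.4 and Proposition 3.6].
- The TV case uses the theorem of Houston and Zafrullah [7] that TV domains have finite $t$-character, together with a localization theorem for such domains.

Later, Elliott [6] obtained local freeness from conditions on characteristic ideals, again using [5, Lemma 2.2]. Spirito [10] gave a general criterion for $\operatorname{Int}(D)$ to commute with localization. Ma [8] showed that $\operatorname{Int}(D)$ need not be flat, so (a) requires some hypothesis.

### What is new

We prove the whole theorem from the definitions, using only linear algebra and basic facts on localization. For each maximal ideal $\mathfrak m$ we exhibit polynomials $g_n\in\operatorname{Int}(D)_{\mathfrak m}$, independent of the $t$-linked extension $A$, such that
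$$\operatorname{Int}(D,A)_{\mathfrak m}=\bigoplus_{n\ge0}A_{\mathfrak m}\,g_n .$$
Parts (a) and (c) are then immediate. Part (d) reduces to evaluating one polynomial for each $\mathfrak p\in\mathcal P$. Part (b) is a special case of (c) and (d).

The main simplification is to compute $\operatorname{Int}(D,A)$ directly at *all maximal ideals* instead of the $t$-maximal ones. Every torsion-free module is the intersection of its localizations at maximal ideals, so nothing has to be proved about the ring $A\operatorname{Int}(D)$. Flatness, tensor products, the theory of associated primes, finite $t$-character and the results of [3, 4] all drop out.

We also obtain two sharper statements:

- Every H PVMD satisfies (E), with no localization assumption (Section 4).
- Under (E), the module $\operatorname{Int}(D)$ is projective (Section 5).

The raw materials are classical, and we prove what we need of them. Bounding denominators by Vandermonde determinants is in [1, §I.3], and the basis of Fermat polynomials is in [1, §II.2]. Lemma 1 is known for $A=D$ (see [2] and [5, Lemma 2.2]), and its proof adapts the usual argument that a minimal prime of a conductor is a $t$-ideal. The congruence $a^q\equiv a$ used for (d) also appears in [6].

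## 2. Two interpolation lemmas

We use $t$-linkedness only through the following *cancellation rule* for an extension $A$.

> **(C)** If $J$ is a nonzero finitely generated ideal of $D$ with $J^{-1}=D$, and $x\in L$ satisfies $Jx\subseteq A$, then $x\in A$.

A $t$-linked extension satisfies (C). Indeed, $J_t=D$ gives $1\in(JA)_t=(JA)_v$, which says that $(A:_LJA)\subseteq A$.

The ring $A=S^{-1}D$ also satisfies (C). If $Jx\subseteq S^{-1}D$, then $Jsx\subseteq D$ for some $s\in S$, so $sx\in J^{-1}=D$.

Neither of the next two lemmas assumes (E).

**Lemma 1.** *Let $\mathfrak m\notin\mathcal P$ be a maximal ideal of $D$. If $A$ satisfies* (C), *then $\operatorname{Int}(D,A)\subseteq A_{\mathfrak m}[X]$.*

*Proof.* Let $c$ be a coefficient of some $f\in\operatorname{Int}(D,A)$ of degree at most $n$, and put $I=\{d\in D:dc\in A\}$. We must show that $I\not\subseteq\mathfrak m$.

For any $a_0,\dots,a_n\in D$, Cramer's rule applied to the values $f(a_0),\dots,f(a_n)$ shows that $\prod_{i<j}(a_j-a_i)\in I$. So every prime containing $I$ has at most $n$ residue classes, and is therefore maximal.

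Suppose that $I\subseteq\mathfrak m$. Then $D/\mathfrak m$ is finite, so $\mathfrak m\ne0$. Also $\mathfrak m$ is minimal over $I$, so $\mathfrak mD_{\mathfrak m}$ is the radical of $ID_{\mathfrak m}$. Since $\mathfrak m\notin\mathcal P$, it is not a $t$-ideal, and hence $\mathfrak m_t=D$. Thus $\mathfrak m$ contains a nonzero finitely generated ideal $J$ with $J^{-1}=D$.

As $J$ is finitely generated, $sJ^k\subseteq I$ for some $k\ge1$ and $s\in D\setminus\mathfrak m$. This says that $J^ksc\subseteq A$. Applying (C) $k$ times gives $sc\in A$. So $s\in I\subseteq\mathfrak m$, a contradiction. $\square$

Now let $\mathfrak m\in\mathcal P$, and suppose that $\mathfrak mD_{\mathfrak m}=\pi D_{\mathfrak m}$ with $\pi\in D_{\mathfrak m}$. Put $q=|D/\mathfrak m|$ and
$$\delta=\frac{X^q-X}{\pi},\qquad \delta_0=X,\qquad \delta_{i+1}=\delta\circ\delta_i .$$
For $n=\sum_i n_iq^i$ with $0\le n_i<q$, the $n$th *Fermat polynomial* is
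$$g_n=\prod_i\delta_i^{\,n_i}.\tag{1}$$
Then $\deg g_n=n$ and $g_q=\delta$. Since $\delta$ maps $D_{\mathfrak m}$ into itself, every $g_n$ lies in $\operatorname{Int}(D_{\mathfrak m})$.

**Lemma 2.** *In this situation, $\operatorname{Int}(D,A)\subseteq\bigoplus_nA_{\mathfrak m}g_n$ for every extension $A$.*

*Proof.* Write $R=D_{\mathfrak m}$ and $F=R/\pi R$. If $a,b\in R$ are congruent modulo $\pi$, then
$$\delta(a)-\delta(b)=\frac{a-b}{\pi}\,\bigl(a^{q-1}+a^{q-2}b+\dots+b^{q-1}-1\bigr).$$
The last factor is congruent to $qa^{q-1}-1\equiv-1$, so it is a unit. By induction on $r\ge0$,
$$a-b\in\pi^rR^\times\quad\Longrightarrow\quad\delta_r(a)-\delta_r(b)\in R^\times.\tag{2}$$

Let $f\in\operatorname{Int}(D,A)$. Choose $k\geq1$ with $\deg f<q^k$, and write $f=\sum_{n<q^k}c_ng_n$ with $c_n\in L$. Let $T\subseteq D$ be a set of representatives for $D/\mathfrak m^k=R/\pi^kR$, a ring with $q^k$ elements. Two distinct elements of $T$ differ by an element of $\pi^rR^\times$ for some $r<k$. By (2), the map
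$$T\longrightarrow F^k,\qquad a\longmapsto(\delta_0(a),\dots,\delta_{k-1}(a))\bmod\pi$$
is injective, hence bijective.

Use this bijection to label the rows of the square matrix $M=(g_n(a))_{a\in T,\ n<q^k}$. By (1), its reduction modulo $\pi$ is
$$\bigl(y_0^{n_0}\cdots y_{k-1}^{n_{k-1}}\bigr)_{y\in F^k,\ 0\le n_i<q}.$$
This is the $k$th Kronecker power of the invertible Vandermonde matrix $(y^j)_{y\in F,\ 0\le j<q}$. So $M$ is invertible over the local ring $R$, and the vector $(c_n)=M^{-1}(f(a))_{a\in T}$ has entries in $A_{\mathfrak m}$. $\square$

## 3. Proof of (a)–(d)

Assume (E). We prove (c) and (d) for every extension $A$ satisfying (C). Recall that $N=\bigcap_{\mathfrak m}N_{\mathfrak m}$ for every $D$-submodule $N$ of a $K$-vector space, where $\mathfrak m$ runs over the maximal ideals of $D$.

To each maximal ideal $\mathfrak m$ attach a sequence $(g_n)$: the Fermat polynomials (1) if $\mathfrak m\in\mathcal P$, and $g_n=X^n$ otherwise. In both cases $g_n\in\operatorname{Int}(D)_{\mathfrak m}$, by (E) in the first case. Together with Lemmas 1 and 2, this gives
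$$\operatorname{Int}(D,A)_{\mathfrak m}\ \subseteq\ \bigoplus_nA_{\mathfrak m}g_n\ \subseteq\ (A\operatorname{Int}(D))_{\mathfrak m}\ \subseteq\ \operatorname{Int}(D,A)_{\mathfrak m}.\tag{3}$$
So these modules are all equal.

**(a)** Take $A=D$ in (3).

**(c)** Intersect (3) over all $\mathfrak m$.

**(d)** We always have $\operatorname{Int}(A)\subseteq\operatorname{Int}(D,A)$. Since $A=\bigcap_{\mathfrak m}A_{\mathfrak m}$, formula (3) shows that equality holds if and only if $g_n(A)\subseteq A_{\mathfrak m}$ for all $\mathfrak m$ and $n$. This condition is automatic for $\mathfrak m\notin\mathcal P$.

Let $\mathfrak m\in\mathcal P$, and note that $A/\mathfrak mA=A_{\mathfrak m}/\pi A_{\mathfrak m}$. The condition for $g_q=\delta$ says that $x^q=x$ holds identically in this ring. Conversely, this identity gives $\delta(A_{\mathfrak m})\subseteq A_{\mathfrak m}$, and hence $g_n(A)\subseteq A_{\mathfrak m}$ for all $n$. Therefore
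$$\operatorname{Int}(D,A)=\operatorname{Int}(A)\iff x^{|D/\mathfrak m|}=x\ \text{ for all }\mathfrak m\in\mathcal P,\ x\in A/\mathfrak mA.\tag{4}$$

The identity $x^q=x$ holds in $A/\mathfrak mA$ if and only if it holds in each localization $A_Q/\mathfrak mA_Q$, where $Q$ runs over the primes of $A$ over $\mathfrak m$. These are local algebras over the field $F=D/\mathfrak m$. A local $F$-algebra satisfies $x^q=x$ if and only if it equals $F$. Indeed, at most one factor of
$$x^q-x=\prod_{u\in F}(x-u)$$
is a nonunit, so the product vanishes exactly when $x\in F$. Thus the right side of (4) says that $A_Q/\mathfrak mA_Q=D/\mathfrak m$ for all $\mathfrak m\in\mathcal P$ and all $Q$ over $\mathfrak m$. This is (d).

**(b)** Take $A=S^{-1}D$. For $\mathfrak m\in\mathcal P$, the ring $A/\mathfrak mA$ is $D/\mathfrak m$ or zero. By (4) and (c),
$$\operatorname{Int}(S^{-1}D)=\operatorname{Int}(D,A)=A\operatorname{Int}(D)=S^{-1}\operatorname{Int}(D).\qquad\square$$

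## 4. The examples

The following proposition proves the last sentence of the theorem and removes its localization assumption.

**Proposition 3.** *Every H PVMD, and in particular every TV PVMD, satisfies* (E).

*Proof.* Let $\mathfrak p\in\mathcal P$ and $q=|D/\mathfrak p|$. If $\mathfrak p^{-1}=D$, then $(\mathfrak p\mathfrak p^{-1})_v=D$ while $(\mathfrak p\mathfrak p^{-1})_t=\mathfrak p$, which is impossible in an H domain. So we may choose $x\in\mathfrak p^{-1}\setminus D$.

Put $N=D+xD$. Then $N^{-1}=\{d\in D:dx\in D\}$ is a proper ideal containing $\mathfrak p$. Like every inverse, it is a $t$-ideal, so it equals $\mathfrak p$. Since $D$ is a PVMD,
$$(\mathfrak p+x\mathfrak p)_t=(NN^{-1})_t=D.$$
Hence the ideal $x\mathfrak p$ of $D$ is not contained in $\mathfrak p$. It follows that $x\mathfrak pD_{\mathfrak p}=D_{\mathfrak p}$, so $\pi=x^{-1}$ generates $\mathfrak pD_{\mathfrak p}$.

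For this generator, $\delta=x(X^q-X)$ maps $D$ into $x\mathfrak p\subseteq D$. So all the Fermat polynomials $g_n$ lie in $\operatorname{Int}(D)$, as well as in $\operatorname{Int}(D_{\mathfrak p})$. Thus $\operatorname{Int}(D)_{\mathfrak p}$ and $\operatorname{Int}(D_{\mathfrak p})$ both contain $\bigoplus_nD_{\mathfrak p}g_n$. Both are contained in $\operatorname{Int}(D,D_{\mathfrak p})$, which lies in $\bigoplus_nD_{\mathfrak p}g_n$ by Lemma 2. Hence they are equal. $\square$

This completes the proof of the theorem.

## 5. A complement: projectivity

This section is not needed for the theorem. It strengthens (a) by applying (3) to a generic polynomial. For Dedekind domains the conclusion is classical [1, §II.3].

**Corollary 4.** *Under* (E), *the $D$-module $\operatorname{Int}(D)$ is isomorphic to a direct sum of invertible fractional ideals. In particular, it is projective.*

*Proof.* Let $M_n$ be the module of polynomials in $\operatorname{Int}(D)$ of degree at most $n$, with $M_{-1}=0$. Let $I_n\subseteq K$ be the module of their coefficients of $X^n$. Since $\deg g_i=i$, formula (3) gives $(M_n)_{\mathfrak m}=\bigoplus_{i\le n}D_{\mathfrak m}g_i$. So $I_n$ is nonzero and locally principal. Likewise, if $A$ satisfies (C), then every element of $\operatorname{Int}(D,A)$ of degree at most $n$ lies in $\bigcap_{\mathfrak m}(AM_n)_{\mathfrak m}=AM_n$.

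Let $V\subseteq K^{n+1}$ be the set of coefficient vectors of elements of $M_n$, and take
$$A=\{\lambda\in K[Y_0,\dots,Y_n]:\lambda(V)\subseteq D\}.$$
This extension satisfies (C): if $Jx\subseteq A$, then $x$ is a polynomial whose values on $V$ lie in $J^{-1}=D$. The polynomial $\sum_iY_iX^i$ lies in $\operatorname{Int}(D,A)$, so
$$\sum_{i=0}^nY_iX^i=\sum_{j=1}^r\lambda_j(Y)\,h_j(X)\qquad\text{with }\lambda_j\in A,\ h_j\in M_n.$$
Specializing $Y$ to the points of $V$ shows that $h_1,\dots,h_r$ generate $M_n$.

So $I_n$ is finitely generated and locally principal, hence invertible, hence projective. The exact sequences $0\to M_{n-1}\to M_n\to I_n\to0$ therefore split, and $\operatorname{Int}(D)\cong\bigoplus_{n\ge0}I_n$. $\square$
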